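\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Minimax Rates for Learning Lipschitz Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
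Adcock, Maier and Parhi determined the order of the log-minimax risk for learning a bounded Lipschitz operator from $m$ noisy samples, when the covariance eigenvalues of the input measure are $\exp(-\tau j^\omega)$ with $\omega\ge1$. We give a short proof under the same assumptions, for fixed and random designs, Hilbert-valued and white noise, and every $L^p$-loss with $1\le p<\infty$. The lower bound needs no information theory. We take as target the truncated distance to a Poisson point process, whose value away from the design is independent of the data. The upper bound averages repeated samples on a grid and needs one variance computation. The same argument covers $0<\omega<1$, which those authors left open, and recovers their rates for algebraic and double-exponential decay.
\end{abstract}

\section{Introduction}

In operator learning, an unknown map $F:\cX\to\cY$ between Hilbert spaces is to be reconstructed from observations
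\begin{equation}\label{eq:data}
Y_i=F(X_i)+\sigma E_i,\qquad i=1,\dots,m.
\end{equation}
The error is measured in $L^p_\mu(\cX;\cY)$, where $\mu$ describes the inputs on which the reconstruction will be used. The smallest expected error that can be guaranteed over a class of operators is the \emph{minimax risk} $\cM_m$. The main theorem of Adcock, Maier and Parhi \cite[Theorems 2.5 and 2.6]{AMP} concerns bounded Lipschitz operators. It states that if the covariance eigenvalues of $\mu$ are $\lambda_j=\exp(-\tau j^\omega)$ with $\omega\ge1$, then
\[
-\log\cM_m\asymp\bigl(\log(m/\sigma^2)\bigr)^{\frac{\omega}{\omega+1}},\qquad m\to\infty.
\]
In this paper we prove this theorem by an elementary argument that works for every $\omega>0$.

\subsection{Motivations}

The lower bound in \cite{AMP} packs a cube with bump functions, selects a separated family by the Varshamov--Gilbert bound, estimates Kullback--Leibler divergences and applies Fano's inequality. The upper bound analyzes an anisotropic histogram. It uses higher Gaussian moments, a Chernoff bound for the cell counts, and an optimization over the truncation radius and mesh sizes.

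None of these steps is needed, because the rate does not come from the noise. With $m$ points one can resolve $d$ coordinates only to a precision of about $m^{-1/d}$, even from exact values. Conversely, repeating each point many times makes the noise negligible and only replaces $m$ by a fixed power of $m$. Both bounds therefore reduce to balancing $(\log m)/d$ against $d^\omega$.

\subsection{Implications and related work}

\paragraph{Minimax rates for Lipschitz operators.}
To our knowledge, the proof in \cite{AMP} is the only earlier proof of the theorem; see \cite{BFN} for a survey of the area. Its lower bound loses a factor exponential in $d$, which causes the restriction $\omega\ge1$. Removing this factor is posed as a problem in \cite[Remark 5.1]{AMP}, and our lower bound does not contain it. We retain from \cite{AMP} the reduction to $d$ eigencoordinates, the order of $d$, the use of a piecewise constant estimator, the estimate of the discarded coordinates, and the output projection for white noise.

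\paragraph{Lower bounds without noise.}
For a fixed design, the distance to the design is a classical hard target, and it links the problem to quantization; see \cite{DMR}. For a random design the target must be chosen first, and one averages over a prior, following Bakhvalov \cite{Bak}. Kovachki, Lanthaler and Mhaskar \cite{KLM} prove noiseless lower bounds for fixed designs and Gaussian measures, with polynomial losses in $d$. Liu \cite{Liu} finds sharp $L^2$ rates for algebraic eigenvalue decay, with noiseless lower bounds for random designs. The priors there are built from random tensor maps or from disjoint bumps on random balls, and the bounds assume coordinate densities bounded above. Here, as in \cite{AMP}, the densities are only bounded below near the origin. We handle them by the familiar device of splitting off a uniform component (cf.\ \cite{Num}). Our prior is stationary, so it need not be adapted to the densities.

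\paragraph{Repeated sampling.}
Averaging repeated evaluations on a small codebook is used for fixed designs in \cite[Section 6]{Liu}. We divide by the expected number of visits to a node instead of the actual number, as in an orthogonal series estimator. One computation then covers both kinds of design, and empty cells need no attention.

\subsection{Road map and paper organization}

Section~\ref{sec:main} states the results. Sections~\ref{sec:lower} and~\ref{sec:upper} prove one lower and one upper bound, and Section~\ref{sec:proofs} chooses $d$ to complete the proof. Section~\ref{sec:further} contains two extensions that the main proof does not use, and Section~\ref{sec:conclusion} concludes.

\section{Main results and discussion}\label{sec:main}

\subsection{Setup and assumptions}

The setting is that of \cite{AMP}. Let $\cX$ and $\cY\ne\{0\}$ be real separable Hilbert spaces with $\dim\cX=\infty$. Fix $1\le p<\infty$ and $B,L,\sigma>0$. The following two assumptions are in force throughout.

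\begin{assumption}[The measure]\label{ass:mu}
The probability measure $\mu$ on $\cX$ is centered and has a finite second moment. Its covariance operator has eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and an orthonormal eigenbasis $\{\phi_j\}$. Under $\mu$, the coordinates $\xi_j(x)=\langle x,\phi_j\rangle/\sqrt{\lambda_j}$
\begin{enumerate}[label=(\roman*),nosep]
\item are independent;
\item have densities that are at least $b$ on $[-a,a]$, for some $a,b>0$;
\item satisfy $\kappa:=\sup_j\nm{\xi_j}_{L^{p'}_\mu}<\infty$, where $p'=\max\{p,2\}$.
\end{enumerate}
We write $\iota=2ab\in(0,1]$ and $\Lambda=\sum_j\lambda_j$.
\end{assumption}

\begin{assumption}[The noise and the class]\label{ass:noise}
The $E_i$ are i.i.d.\ and independent of the design, and one of the following holds.
\begin{enumerate}[nosep]
\item[(H)] The $E_i$ are centered Gaussian elements of $\cY$ with $\bbE\nm{E_i}^2=1$. The class $\cF$ consists of all $L$-Lipschitz maps $F:\cX\to\cY$ with $\sup_x\nm{F(x)}\le B$.
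\item[(W)] The $E_i$ are white noise: \eqref{eq:data} is read coordinatewise in an orthonormal basis $\{\psi_j\}$ of $\cY$, with independent standard normal noise coordinates. For some $t>0$, the class $\cF$ consists of all $L$-Lipschitz maps $F:\cX\to\cY$ with $\sup_x\sum_j j^{2t}\langle F(x),\psi_j\rangle^2\le B^2$.
\end{enumerate}
\end{assumption}

In both cases $\nm{F(x)}\le B$. We set
\[
\cM_m=\inf_{\text{design}}\ \inf_{\widehat F}\ \sup_{F\in\cF}\ \bbE\nm{F-\widehat F}_{L^p_\mu(\cX;\cY)},\qquad \cL_m=-\log\cM_m .
\]
The first infimum runs either over deterministic lists $X_1,\dots,X_m\in\cX$ (\emph{fixed design}) or over laws $\nu$ from which the $X_i$ are drawn independently (\emph{random design}). Every result below holds for both definitions. An estimator is a measurable function of the data $(X_i,Y_i)_{i\le m}$, and as usual we take a version of $\widehat F(x)$ that is jointly measurable in the data and $x$. Finally, let
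\[
\gamma=\tfrac19\min\{1,2/p\}\ \text{ in case (H)},\qquad
\gamma=\tfrac19\min\{1,2/p,t\}\ \text{ in case (W)}.
\]

\subsection{Main results}\label{ss:results}

\begin{theorem}[Exponentially decaying eigenvalues]\label{thm:main}
Let $\lambda_j=\exp(-\tau j^\omega)$ with $\tau,\omega>0$. Then, as $m\to\infty$,
\[
\min\Bigl\{\frac\tau4,\gamma\Bigr\}-o(1)\ \le\ \frac{\cL_m}{(\log(m/\sigma^2))^{\omega/(\omega+1)}}\ \le\ \frac\tau2+\frac2\iota+o(1).
\]
\end{theorem}

For $\omega\ge1$ this is \cite[Theorems 2.5 and 2.6]{AMP}, with explicit constants that depend only on the parameters allowed there. As in those statements, $\sigma$ is fixed while $m\to\infty$. Section~\ref{ss:sigma} gives a version that is uniform in $\sigma$. Other choices of $d$ in the same proof give the following.

\begin{theorem}[Other spectra]\label{thm:other}
As $m\to\infty$, the following hold, with implied constants independent of $m$.
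\begin{enumerate}[label=(\alph*)]
\item For any eigenvalues and any $q>0$, we have $m^q\cM_m\to\infty$.
\item If $\lambda_j=j^{-\tau}$ with $\tau>1$, then
$(\log m)^{-\tau/2-1}\lesssim\cM_m\lesssim(\log m/\log\log m)^{-(\tau-1)/2}$.
\item If $\lambda_j=\exp(-\e^{\tau j})$ with $\tau>0$, then $\cL_m\asymp\log m/\log\log m$.
\end{enumerate}
\end{theorem}

These recover the rates of \cite[Proposition 2.4 and Theorems 2.9, 2.10, 6.1 and 6.2]{AMP}. The lower bound in (b) improves on the bound $\exp(-C\sqrt{\log m})$ given there. Under the stronger assumptions of \cite{Liu}, sharper bounds than (b) are known.

\section{Lower bounds on the minimax risk}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $m,d\in\bbN$ and $h=\frac a2(2m)^{-2/(\iota d)}$. Then
\[
\cM_m\ge\frac{\iota}{4\e(d+1)}\min\bigl\{B,\ Lh\sqrt{\lambda_d}\bigr\}.
\]
\end{theorem}

\subsection{Key ingredients}

Write $|\cdot|$ for the maximum norm on $\bbR^d$. All balls are closed and refer to this norm. The map
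\[
T:\cX\to\bbR^d,\qquad Tx=h^{-1}(\xi_1(x),\dots,\xi_d(x)),
\]
has Lipschitz constant $1/(h\sqrt{\lambda_d})$. Given $X_1,\dots,X_m\in\cX$, call $x$ \emph{remote} if $|Tx-TX_i|>2$ for every $i$.

\begin{lemma}[Many points are remote]\label{lem:remote}
For any $X_1,\dots,X_m$, the remote points have $\mu$-measure at least $\iota/4$.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass:mu}(i)--(ii), we can generate $\xi_1,\dots,\xi_d$ independently, drawing each one uniformly from $[-a,a]$ with probability $\iota$ and from a residual law otherwise. Let $J$ be the set of uniformly drawn coordinates, and let $G$ be the event $\#J\ge\iota d/2$. Since $\iota d=\bbE\,\#J\le\iota d/2+d\,\bbP(G)$, we have $\bbP(G)\ge\iota/2$.

The condition $|Tx-TX_i|\le2$ confines each $\xi_j$ to an interval of length $4h$. Given $J$, on the event $G$, its probability is therefore at most $(2h/a)^{\iota d/2}=1/(2m)$. By the union bound, $x$ is then remote with conditional probability at least $1/2$.
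\end{proof}

Let $\Pi$ be a Poisson process on $\bbR^d$ of intensity $2^{-d}$. We use only its defining properties \cite[Chapter 2]{Kin}: it is a locally finite random set, its restrictions to disjoint Borel sets are independent, and it misses a set of volume $v$ with probability $\exp(-2^{-d}v)$. Define
\[
f(z)=\min\{1,\operatorname{dist}(z,\Pi)\},\qquad z\in\bbR^d.
\]
This function is $1$-Lipschitz, and $f(z)$ depends only on the points of $\Pi$ in the unit ball around $z$.

\begin{lemma}[The value $f(z)$ is hard to guess]\label{lem:guess}
For all $z\in\bbR^d$ and $c\in\bbR$, we have $\bbE|f(z)-c|\ge1/(\e(d+1))$.
\end{lemma}

\begin{proof}
For $0<s<1$ we have $\bbP(f(z)>s)=\exp(-s^d)$. Both this probability and its complement are at least $s^d/\e$. Hence
\[
\bbE|f(z)-c|\ge\int_0^1\bbE\bigl|\one_{\{f(z)>s\}}-\one_{\{c>s\}}\bigr|\,\mathrm ds\ge\int_0^1\frac{s^d}{\e}\,\mathrm ds=\frac1{\e(d+1)}.\qedhere
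\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a design and an estimator, and take $\Pi$ independent of the design and the noise. Let $y\in\cY$ be a unit vector, with $y=\psi_1$ in case (W), and set
\[
F_\Pi(x)=A\,f(Tx)\,y,\qquad A=\min\{B,Lh\sqrt{\lambda_d}\}.
\]
Every realization of $F_\Pi$ belongs to $\cF$. Generate the data from $F_\Pi$, condition on all the $X_i$ and $E_i$, and let $x$ be remote.

The data, and hence $\widehat F(x)$, depend only on the points of $\Pi$ in the unit balls around $TX_1,\dots,TX_m$. The value $f(Tx)$ depends only on those in the unit ball around $Tx$, which is disjoint from these balls. Thus $\widehat F(x)$ and $f(Tx)$ are independent, and Lemma~\ref{lem:guess} gives
\[
\bbE_\Pi\nm{F_\Pi(x)-\widehat F(x)}\ge\bbE_\Pi\bigl|Af(Tx)-\langle\widehat F(x),y\rangle\bigr|\ge\frac A{\e(d+1)}.
\]
Integrate over the remote $x$ using Lemma~\ref{lem:remote}, and then average over the design and the noise. Since a supremum dominates an average and the $L^p_\mu$-norm dominates the $L^1_\mu$-norm,
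\[
\sup_{F\in\cF}\bbE\nm{F-\widehat F}_{L^p_\mu}\ge\bbE\int_\cX\nm{F_\Pi(x)-\widehat F(x)}\,\mathrm d\mu(x)\ge\frac\iota4\cdot\frac A{\e(d+1)}.
\]
This proves the theorem.\qed

\section{Upper bounds on the minimax risk}\label{sec:upper}

\begin{theorem}\label{thm:upper}
There is a constant $C=C(B,L,\sigma,\Lambda,p)$ such that, for all $m,d\in\bbN$ with $m\ge3^{9d}$,
\[
\cM_m\le C\sqrt d\,m^{-\gamma/d}+\kappa L\Bigl(\sum_{j>d}\lambda_j\Bigr)^{1/2}.
\]
\end{theorem}

\subsection{Construction of the estimator}

Let $k=\lfloor m^{1/(9d)}\rfloor\ge3$ and consider the grid
\[
Z=\Bigl\{\sum_{j\le d}z_j\phi_j:\ z_j\in k^{-1}\mathbb Z\cap[-k,k]\Bigr\},\qquad n=\#Z=(2k^2+1)^d\le k^{3d}.
\]
Let $Qx$ be the node of $Z$ nearest to $x$, with ties broken in a fixed order. The fixed design cycles through $Z$,\footnote{If distinct design points are required, move each by at most $\eta$ and keep its node label. This changes the estimator by at most $L\eta$, and $\eta>0$ is arbitrary.} and the random design draws uniformly from $Z$. In either case the \emph{expected} number $m_z$ of visits to a node $z$ satisfies $m_z\ge\lfloor m/n\rfloor\ge k^{6d}$.

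In case (H), let $S$ be the identity and $\beta=0$. In case (W), let $S$ be the projection onto $\operatorname{span}\{\psi_j:j\le k\}$ and $\beta=Bk^{-t}$. Then $\bbE\nm{SE_i}^2\le k$, and $\nm{F(x)-SF(x)}\le\beta$ for all $F\in\cF$ and $x\in\cX$. The estimator is
\[
\widehat F(x)=\widehat Y_{Qx},\qquad\text{where}\quad\widehat Y_z=\frac1{m_z}\sum_{i=1}^m\one_{\{X_i=z\}}SY_i .
\]

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $F\in\cF$. The vector $\widehat Y_z$ has mean $SF(z)$ and is a sum of independent terms. Bounding the variance of each term by its second moment gives $\bbE\nm{\widehat Y_z-SF(z)}^2\le(B^2+k\sigma^2)/m_z$. Hence $\Delta=\max_{z\in Z}\nm{\widehat Y_z-SF(z)}$ satisfies
\begin{equation}\label{eq:var}
(\bbE\Delta)^2\le\sum_{z\in Z}\frac{B^2+k\sigma^2}{m_z}\le\frac{B^2+k\sigma^2}{k^{3d}}\le\frac{(B+\sigma)^2}{k^2}.
\end{equation}
Put $\rho(x)=(\sum_{j>d}\lambda_j\xi_j(x)^2)^{1/2}$. If $\nm x\le k$, then $\nm{x-Qx}\le\sqrt d/k+\rho(x)$. Otherwise we use $\nm{F(x)-F(Qx)}\le2B$. Thus, for every $x$,
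\[
\nm{F(x)-\widehat F(x)}\le L\sqrt d/k+L\rho(x)+2B\,\one_{\{\nm x>k\}}+\beta+\Delta .
\]
Markov's inequality gives $\mu\{\nm x>k\}\le\Lambda/k^2$, and the triangle inequality in $L^{p'/2}_\mu$ gives $\nm\rho_{L^p_\mu}^2\le\nm{\rho^2}_{L^{p'/2}_\mu}\le\kappa^2\sum_{j>d}\lambda_j$. Taking the $L^p_\mu$-norm and then the expectation, we obtain
\[
\bbE\nm{F-\widehat F}_{L^p_\mu}\le\frac{L\sqrt d+B+\sigma}k+2B\Bigl(\frac\Lambda{k^2}\Bigr)^{1/p}+\beta+\kappa L\Bigl(\sum_{j>d}\lambda_j\Bigr)^{1/2}.
\]
The first three terms are $O(\sqrt d\,k^{-9\gamma})$, and $k\ge\frac12m^{1/(9d)}$. This proves the theorem.\qed

\section{Proofs of the results in Section~\ref{ss:results}}\label{sec:proofs}

Write $\ell=\log m$. Theorem~\ref{thm:upper} applies for large $m$ whenever $d=o(\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\ell^{\omega/(\omega+1)}$ and $d=\lceil\ell^{1/(\omega+1)}\rceil$. Then $d^\omega\sim\ell/d\sim R$ and $\log d=o(R)$. Theorem~\ref{thm:lower} gives
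\[
\cL_m\le\frac\tau2d^\omega+\frac{2\ell}{\iota d}+O(\log d)=\Bigl(\frac\tau2+\frac2\iota+o(1)\Bigr)R .
\]
Since $\sum_{j>d}\lambda_j\le\sqrt{\lambda_d}\sum_j\sqrt{\lambda_j}=O(\sqrt{\lambda_d})$, Theorem~\ref{thm:upper} gives
\[
\cM_m\lesssim\sqrt d\,\e^{-\gamma\ell/d}+\e^{-\tau d^\omega/4},
\qquad\text{so}\qquad
\cL_m\ge\bigl(\min\{\tau/4,\gamma\}-o(1)\bigr)R .
\]
Finally, $\log(m/\sigma^2)\sim\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) Apply Theorem~\ref{thm:lower} with a fixed $d>2/(\iota q)$.

(b) In Theorem~\ref{thm:lower} take $d=\lceil\ell\rceil$, so that $h$ is bounded away from zero. In Theorem~\ref{thm:upper} take $d=\lfloor\gamma\ell/(\tau\log\ell)\rfloor$. The second term there is $O(d^{(1-\tau)/2})$, and the first is at most $C\sqrt d\,\ell^{-\tau}=o(d^{(1-\tau)/2})$.

(c) Let $R=\ell/\log\ell$ and $d=\lceil\tau^{-1}\log R\rceil$. Then $\log(1/\lambda_d)\asymp\ell/d\asymp R$ and $\log d=o(R)$. Since $\sum_j\sqrt{\lambda_j}<\infty$, the two estimates in the preceding proof apply with $\log(1/\lambda_d)$ in place of $\tau d^\omega$.
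\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Uniformity in the noise level}\label{ss:sigma}

Theorem~\ref{thm:lower} does not involve $\sigma$, so a rate in terms of $m/\sigma^2$ cannot hold uniformly as $\sigma\to0$. The right quantity for a uniform statement is $N=m/\max\{1,\sigma^2\}$.

\begin{proposition}
Theorem~\ref{thm:main} holds with $\log N$ in place of $\log(m/\sigma^2)$ along any sequence of pairs $(m,\sigma)$ with $N\to\infty$.
\end{proposition}

\begin{proof}
It suffices to prove Theorems~\ref{thm:lower} and~\ref{thm:upper} with $N\ge1$ in place of $m$, up to constants independent of $\sigma$.

For the upper bound take $k=\lfloor N^{1/(9d)}\rfloor$. Since $m_z\ge m/(2n)$, the sum in \eqref{eq:var} is at most $2(B^2+1)k^{6d+1}/N\le2(B^2+1)/k^2$. The rest of the proof is unchanged.

For the lower bound we may assume $\sigma>1$. In case (H), let $y$ be a unit eigenvector of the noise covariance with eigenvalue $\upsilon>0$. In case (W), let $y=\psi_1$ and $\upsilon=1$. Set
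\[
h=\tfrac a2(2N)^{-2/(\iota d)},\qquad A=\min\{B,\sqrt\upsilon,Lh\sqrt{\lambda_d}\}.
\]
Now call $x$ remote if $|Tx-TX_i|\le2$ for at most $\sigma^2$ indices $i$. In the proof of Lemma~\ref{lem:remote}, the conditional mean of this count is at most $m/(2N)=\sigma^2/2$. The lemma therefore still holds, by Markov's inequality.

Fix the design and a remote $x$. Obtain $\Pi'$ from $\Pi$ by independently resampling the unit ball around $Tx$. Given $\Pi$ and $\Pi'$, the data under $F_\Pi$ and $F_{\Pi'}$ have Gaussian laws $P$ and $P'$. Their means differ in at most $\sigma^2$ observations, each time by at most $A$ in the direction $y$. Hence $\mathrm{KL}(P\|P')\le A^2/(2\upsilon)\le1/2$. Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ \cite[Lemma 2.5]{Tsy} shows that the measure $\min\{P,P'\}$ has mass at least $1/2$. Integrating the triangle inequality against it, as in Le Cam's two-point method, gives
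\[
\bbE_P\nm{\widehat F(x)-F_\Pi(x)}+\bbE_{P'}\nm{\widehat F(x)-F_{\Pi'}(x)}\ge\tfrac12\nm{F_\Pi(x)-F_{\Pi'}(x)} .
\]
Average over $\Pi$ and $\Pi'$. The two terms on the left have the same mean, and $F_\Pi(x)$ and $F_{\Pi'}(x)$ are independent. By Lemma~\ref{lem:guess}, the mean error at $x$ is at least $A/(4\e(d+1))$. We conclude by integrating over the remote $x$, as before.
\end{proof}

\subsection{Smoother operators}

For $r\in\bbN$ and $0<\alpha\le1$, consider the class of $r$ times Fr\'echet differentiable operators with
\[
\sum_{j=0}^r\sup_x\nm{D^jF(x)}+\sup_{x\ne x'}\frac{\nm{D^rF(x)-D^rF(x')}}{\nm{x-x'}^\alpha}\le B .
\]
The next result is proved in \cite[Section 6.3]{AMP} for $\omega\ge1$. We obtain it by mollifying $f$.

\begin{proposition}
Let $\lambda_j=\exp(-\tau j^\omega)$ with $\tau,\omega>0$, and let the noise be as in (H). For this class, $\cL_m\asymp(\log(m/\sigma^2))^{\omega/(\omega+1)}$ as $m\to\infty$.
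\end{proposition}

\begin{proof}
The operators are bounded by $B$ and $B$-Lipschitz, so Theorem~\ref{thm:main} bounds the risk from above.

For the lower bound, let $\delta=1/(2\e(d+1))$, fix a smooth probability density $u$ supported in $[-1,1]$, and let $g$ be the convolution of $f$ with $\prod_{j\le d}\delta^{-1}u(z_j/\delta)$. Then $|g-f|\le\delta$, so Lemma~\ref{lem:guess} gives $\bbE|g(z)-c|\ge\delta$. Also, $g(z)$ depends only on the points of $\Pi$ within distance $2$ of $z$. We therefore halve $h$ and replace $2$ by $4$ in the definition of remoteness, which leaves Lemma~\ref{lem:remote} unchanged.

Differentiating the kernel shows that every partial derivative of $g$ of order $j\le r+1$ is bounded by $(C_r/\delta)^j$. The constant $C_r$ is independent of $d$, because the undifferentiated factors have integral one. Hence
\[
\nm{D^j(g\circ T)(x)}\le W^{r+1}\quad(0\le j\le r+1),\qquad W=\max\Bigl\{1,\frac{C_r\,d}{\delta h\sqrt{\lambda_d}}\Bigr\},
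\]
and the $\alpha$-H\"older seminorm of $D^r(g\circ T)$ is at most $2W^{r+1}$. So $x\mapsto Ag(Tx)y$ belongs to the class when $A=B/((r+3)W^{r+1})$. The proof of Theorem~\ref{thm:lower} now gives $\cM_m\ge\iota A\delta/4$. With $d$ and $R$ as in the proof of Theorem~\ref{thm:main}, we have $\log(W/\delta)=O(R)$, and thus $\cL_m=O(R)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The log-minimax rate of \cite{AMP} follows from the independence property of a Poisson process and from averaging on a grid, and it holds for every $\omega>0$. Theorems~\ref{thm:lower} and~\ref{thm:upper} are designed for the regime $d\to\infty$. For fixed $d$ their exponents are not optimal, and they do not give the classical finite-dimensional rate $m^{-1/(2+d)}$, which the auxiliary estimates of \cite{AMP} recover. We have also not determined the leading constant in Theorem~\ref{thm:main}, or the exact rate for algebraic spectra under Assumption~\ref{ass:mu} alone.

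\end{document}
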